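\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\poly}{\mathrm{poly}}

\title{Dense Subset Sum in Multi-Dimension without Logarithmic Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a multiset of $n$ vectors in $\Z^d$ in which no vector occurs more than $\mu$ times. We ask when the subset sums of $A$ fill the zonotope of $A$, and how close to its boundary they do so. For $A$ in a box $\prod_j[-N_j,N_j]$ with $\Phi=\prod_j N_j$, Chen, Hu, Mao, and Zhang answered both questions up to a factor of $(d\log\Phi)^{O(d^2)}$.

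We remove all logarithms and make the loss polynomial in $d$. Let $Z$ be the lattice generated by $A$, let $\Delta$ be the largest $d\times d$ determinant of vectors of $A$ divided by $\det Z$, and let $\kappa=Cd^{13}\mu\Delta/n$ for an absolute constant $C$. Suppose that every hyperplane through the origin misses at least $n'\ge\kappa$ vectors of $A$. Then a point of the zonotope shrunk by the factor $1-\kappa/n'$ is a subset sum if and only if it is one modulo a certain sublattice of index at most $\kappa$. If every proper sublattice of $Z$ misses at least $\kappa$ vectors, then all points of $Z$ in this region are subset sums. The density threshold, the spreadness threshold, and the shrinking factor are optimal except for the power of $d$.

We deduce a multidimensional Szemer\'edi--Vu theorem for multisets, and a decision algorithm for the same range of parameters that takes near-linear time for fixed $d$.
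\end{abstract}

\section{Introduction}

This paper concerns the set $\cS(A)$ of subset sums of a multiset $A$ of $n$ vectors in $\Z^d$. Every subset sum lies in the lattice generated by $A$ and in the zonotope $\{\sum_{a\in A}x_aa: 0\le x_a\le 1\}$. When $A$ is dense, these two necessary conditions come close to being sufficient. We determine how much density is needed and how close they come.

In one dimension, take a set $A\subseteq\{1,\dots,N\}$. Freiman~\cite{Fre93} and S\'ark\"ozy~\cite{Sar94} found a progression of length $N$ in $\cS(A)$ when $n\ge C\sqrt{N\log N}$. Lev~\cite{Lev03} obtained a long central interval when no integer $q>1$ divides almost all of $A$. Szemer\'edi and Vu~\cite{SV06} lowered the threshold for progressions to the optimal $C\sqrt N$. Conlon, Fox, and Pham~\cite{CFP21} showed that at this threshold the progression can be made homogeneous, meaning that its difference divides its terms. Results of this kind underlie the algorithms of Galil and Margalit~\cite{GM91} and of Bringmann and Wellnitz~\cite{BW21}. The latter handle multisets, at the cost of polylogarithmic factors.

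For $d\ge2$, let $A\subseteq\prod_j[-N_j,N_j]$ and $\Phi=\prod_jN_j$. Early analytic work~\cite{Fre96,Pla99,Cha91} needed $n$ to be at least about $\Phi^{2/3}$, and it filled only a small central ellipsoid. Chen, Hu, Mao, and Zhang~\cite{CHMZ26} reached the exponent $1/2$ and filled almost the whole zonotope. Their hypotheses on density, spreadness, and nondegeneracy each carry a factor of $(d\log\Phi)^{O(d^2)}$, and so does the width of the unfilled boundary layer. This leaves the following question.

\begin{quote}
Does the multidimensional theorem hold with no logarithmic loss, as the Szemer\'edi--Vu theorem does? If so, how must the constants depend on the dimension?
\end{quote}

We show that no logarithm is needed. Moreover, once the size of the box is replaced by the largest subdeterminant of $A$, a polynomial in $d$ suffices.

The proof is elementary. We grow a set $S$ of subset sums greedily, one item at a time. This method goes back to Erd\H{o}s and Heilbronn~\cite{EH64} and Olson~\cite{Ols68}, and it was developed in~\cite{DGMS07,CFP21,CFP23}: if no item enlarges $S$ much, then short sums of items are almost periods of $S$, and there cannot be too many of those. We combine it with two devices. First, we measure $S$ only by its mass near its densest point. An item can be used with either sign, because it can start inside or outside the solution, and this lets us increase the local mass at every step. Second, we start from a rounded fractional solution, and the initial $S$ consists of all changes that flip a single item. So $S$ is already large before any item has been spent.

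\subsection{Our Results}

Let $A$ span $\R^d$, let $\mu$ bound its multiplicities, and let $Z$ be the lattice it generates. Put
\[
\Delta=\max_{a_1,\dots,a_d\in A}\frac{|\det(a_1,\dots,a_d)|}{\det Z},\qquad \kappa=Cd^{13}\cdot\frac{\mu\Delta}{n},
\]
where $C$ is an absolute constant. For $A$ in the box above, Hadamard's inequality gives $\Delta\le d^{d/2}\Phi/\det Z$. We call $A$ \emph{$s$-spread} if every proper sublattice of $Z$ misses at least $s$ of its items, and \emph{$s$-nondegenerate} if every proper linear subspace of $\R^d$ does.

\paragraph{A John-Type Theorem for Dense Subset Sum}
Our main result is the following.

\begin{theorem}[Short version of Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $A$ be $n'$-nondegenerate with $n'\ge\kappa$, and let $\varepsilon=\kappa/n'$. There is a sublattice $\Lambda\subseteq Z$ of index at most $\kappa$ such that every $t=\sum_{a\in A}x_aa$ with $\varepsilon\le x_a\le1-\varepsilon$ satisfies
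\[
t\in\cS(A)\iff t\in\cS(A)+\Lambda .
\]
If $A$ is also $\kappa$-spread, then every such $t$ that lies in $Z$ belongs to $\cS(A)$.
\end{theorem}

No separate density condition appears, because $n\ge\kappa$ already says $n\ge\sqrt{Cd^{13}\mu\Delta}$. The theorem contains the John-type theorem of~\cite[Section~6]{CHMZ26} and strengthens it in three ways.
\begin{itemize}
\item Thresholds: the quantity $(d\log\Phi)^{O(d^2)}\Phi/\det Z$ is replaced everywhere by $O(d^{13})\Delta$.
\item Region: the conclusion also holds whenever $t+\kappa\cdot\mathrm{conv}(\pm A)$ lies in the zonotope. This covers additional targets when $n'$ is much smaller than $n$.
\item Sharpness: for every $d\ge2$, the theorem fails if $Cd^{13}$ is replaced by a small multiple of $d$ (Appendix~\ref{apx:sharp}). So for each fixed $d\ge 2$ all bounds are tight up to constant factors. If they are stated in terms of $\Phi$, a factor $d^{d/2-O(1)}$ is necessary for infinitely many $d$.
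\end{itemize}

There is also a version with no hypothesis at all.

\begin{theorem}[Short version of Theorem~\ref{thm:free}]
For every $A$ there are $R\subseteq Y\subseteq A$ with $|A\setminus Y|+|R|\le\kappa$ and the following property. If a point of the lattice generated by $Y$ equals $\sum_{a\in Y}x_aa$, with all $x_a\in[0,1]$ and $x_a=1/2$ on $R$, then it is a subset sum of $Y$.
\end{theorem}

\paragraph{Long Progressions in Dense Subset Sums}
\begin{theorem}[Short version of Theorem~\ref{thm:ap}]
Let $A\subseteq\prod_j[-N_j,N_j]$ be $n'$-nondegenerate with $n'\ge k:=Cd^{13+d/2}\mu\Phi/n$. Then for some integer $1\le g\le k$ and some $v_0\in g\Z^d$,
\[
\cS(A)\supseteq\{v_0+gz: z\in\Z^d,\ |z_j|\le (n'/k)N_j\text{ for all }j\}.
\]
\end{theorem}
For $d=\mu=1$ this is the homogeneous Szemer\'edi--Vu theorem of~\cite{CFP21}, of which we thus obtain a new proof.

\paragraph{A Near-Linear-Time Algorithm}
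\begin{theorem}[Short version of Theorem~\ref{thm:alg}]
For $A$ and $t$ as in Theorem~\ref{thm:intro-main}, a randomized algorithm decides whether $t\in\cS(A)$ in $\widetilde O(2^d\poly(d)\,n)$ time.
\end{theorem}
Here $\Delta$ may be any given upper bound on the subdeterminants, such as Hadamard's bound. The notation $\widetilde O$ hides polylogarithmic factors in $n$ and in the largest entry of the input.

Two things are not settled here. We do not know the best power of $d$ in $\kappa$, which lies between $1$ and $13$. Also, like the algorithm of~\cite{CHMZ26}, ours does not return a solution. For $d=1$ this was achieved in~\cite{CMZ25}.

\subsection{Other Related Work}

Conlon, Fox, and Pham~\cite{CFP23} describe subset sums at all polynomial densities by progressions of bounded rank. Building on this, Chen, Mao, and Zhang~\cite{CMZ26} and Jin and Mao~\cite{JM26} recently solved Subset Sum in time almost linear in $n$ plus the largest item. The paper~\cite{CMZ26} also treats vectors, and it proves a John-type theorem for a lift of the input to bounded dimension. These results cover sparse inputs, about which ours say nothing. However, their structural statements reserve $O(h)$ items, where $h$ is at least a fixed power of $N$, and they discard $\widetilde O(h)$ further items. They do not give the thresholds up to constants.

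When the variables have no upper bounds, the analogous question concerns the diagonal Frobenius number of Aliev and Henk~\cite{AH10}, for which the bound $\Delta+O(\log d)$ is known~\cite{GMP25}. We use the Steinitz lemma as Eisenbrand and Weismantel~\cite{EW20} do in integer programming. Correcting a rounded solution with reserved items follows~\cite{CFP23,CHMZ26}.

\section{Preliminaries}

\subsection{Notation}

The members of a multiset are its \emph{items}. Sizes such as $|X|$ and $|X\setminus\Lambda|$ count items with multiplicity. For a finite multiset $X\subseteq\Z^d$, let $\sigma(X)$ be its sum, $\cS(X)$ its set of subset sums, $\cL(X)$ the lattice it generates, and $\cK(X)$ the convex hull of $\pm X\cup\{0\}$. For $R\subseteq X$, let
\[
\cP(X)=\Big\{\sum_{a\in X}x_aa:|x_a|\le\tfrac12\Big\},\qquad \cQ(X,R)=\cP(X\setminus R)+\tfrac12\sigma(X).
\]
Thus $\cQ(X,R)$ consists of the sums $\sum_{a\in X} x_aa$ with $x\in[0,1]^X$ and $x_a=1/2$ on $R$.

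\begin{definition}
A multiset $X$ is \emph{$s$-spread} if $|X\setminus\Lambda|\ge s$ for every lattice $\Lambda\subsetneq\cL(X)$, of any rank. It is \emph{$s$-nondegenerate} if $|X\setminus V|\ge s$ for every subspace $V\subsetneq\R^d$. We let $\Delta(X)$ be the maximum of $[\cL(X):\cL(F)]$ over all $F\subseteq X$ that form a basis of the real span of $X$.
\end{definition}

If $X$ spans $\R^d$ and is $s$-spread, then it is $s$-nondegenerate.

Throughout, $A\subseteq\Z^d$ is a multiset of $n$ items that spans $\R^d$ and has multiplicities at most $\mu$. We write $Z=\cL(A)$ and $K=\cK(A)$, and $\Delta$ is any number with $\Delta\ge\Delta(A)$. We set
\begin{equation}\label{eq:params}
m=\frac{n}{8\mu},\qquad \ell=\frac{(4d)^6\Delta}{m},\qquad \kappa=10^8d^7\ell .
\end{equation}
So $\kappa=Cd^{13}\mu\Delta/n$, and any $n/8$ items of $A$ include at least $m$ distinct vectors.

\subsection{Lattices and Subdeterminants}

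\begin{lemma}\label{lem:mono}
If $Y\subseteq X$, then $\Delta(Y)\le\Delta(X)$. If $X$ and $Y$ also have the same span, then $\Delta(Y)\le\Delta(X)/[\cL(X):\cL(Y)]$.
\end{lemma}
\begin{proof}
Let $F\subseteq Y$ attain $\Delta(Y)$, and extend it by items of $X$ to a basis $F'$ of the span of $X$. Then $\cL(F')\cap\cL(Y)=\cL(F)$, so $\cL(Y)/\cL(F)$ embeds in $\cL(X)/\cL(F')$. If the spans agree, then $F'=F$ and the indices multiply.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\Gamma\subseteq\Gamma_0$ be full-dimensional lattices and let $X\subseteq\Gamma_0$. The stabilizer
\[
H=\{v\in\Gamma_0: v+\cS(X)+\Gamma=\cS(X)+\Gamma\}
\]
is a lattice containing $\Gamma$. It satisfies $\cS(X)+H=\cS(X)+\Gamma$ and $|X\setminus H|<[\Gamma_0:H]$.
\end{lemma}
\begin{proof}
Only the last claim needs proof. Add the items one at a time, and follow the set of subset sums in the finite group $\Gamma_0/H$. Fewer than $[\Gamma_0:H]$ items enlarge this set. Any other item stabilizes the current set, hence also the final one, and so it lies in $H$.
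\end{proof}

A \emph{maximal basis} of a multiset $X$ spanning $\R^d$ is a choice $F$ of $d$ items with $|\det F|$ as large as possible. By Cramer's rule, $X\subseteq2\cP(F)$. The next lemma is a form of the counting argument of Averkov and Schymura~\cite{AS24}. We prove it in Section~\ref{sec:coset}.

\begin{lemma}\label{lem:coset}
If $F$ is a maximal basis of $X$, then every coset of $\cL(F)$ contains at most $(4d)^6$ distinct vectors of $X$.
\end{lemma}

Taking $X=A$ gives $n/\mu\le(4d)^6\Delta$, so $\ell\ge8$.

\begin{lemma}\label{lem:large}
Let $X\subseteq A$ span $\R^d$ and have at least $n/8$ items, and let $F$ be a maximal basis of $X$. Let $\Lambda$ be a lattice with $X\subseteq\Lambda\subseteq Z$, and let $q=[Z:\Lambda]$. Then $X$ meets at least $\Delta/\ell$ cosets of $\cL(F)$, and
\[
|\det F|\ge\frac{\Delta\det\Lambda}{\ell},\qquad q\le\ell,\qquad K\subseteq\frac{2\ell}{q}\cP(F).
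\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coset}, $X$ meets at least $m/(4d)^6=\Delta/\ell$ cosets. They all lie in $\Lambda$, which gives the bound on $|\det F|$. Any $d$ items of $A$ have determinant at most $\Delta\det Z$ in absolute value. Hence $q\le\ell$, and by Cramer's rule every item of $A$ has coordinates at most $\ell/q$ in absolute value in the basis $F$.
\end{proof}

To \emph{peel $j$ bases} from $X$ is to remove a maximal basis of the remaining items, $j$ times in succession. This is possible if $X$ is $dj$-nondegenerate. Let $F$ be the union of the removed bases. Every item of $X\setminus F$ lies in $2\cP(F_i)$ for each removed basis $F_i$, so
\begin{equation}\label{eq:peel}
\tfrac j2\,\cK(X\setminus F)\subseteq\cP(F).
\end{equation}

\subsection{Convex Analysis Tools}

\begin{lemma}\label{lem:round}
For every $x\in[0,1]^X$ there is $z\in\{0,1\}^X$ with $\sum_{a\in X}(x_a-z_a)a\in d\,\cK(X)$.
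\end{lemma}
\begin{proof}
A vertex of the polytope $\{y\in[0,1]^X:\sum y_aa=\sum x_aa\}$ has at most $d$ fractional coordinates. Round them down.
\end{proof}

\begin{lemma}[Steinitz lemma~\cite{GS80}]\label{lem:steinitz}
Fix a norm on $\R^d$. Any vectors of norm at most $1$ that sum to zero can be ordered so that all partial sums have norm at most $d$.
\end{lemma}

\begin{observation}\label{obs:cancel}
If $t+\cP(R)\subseteq\cP(A)+\frac12\sigma(A)$, then $t\in\cQ(A,R)$.
\end{observation}
Indeed, the right-hand side is $\cQ(A,R)+\cP(R)$, and support functions add under Minkowski sums.

\section{A John-Type Theorem for Spread Multisets}\label{sec:spread}

In this section $\|\cdot\|$ is the norm with unit ball $K$, and
\[
T=Z\cap4d^2K,\qquad h=10d^3\ell,\qquad w=7d^2,\qquad J=1500d^5\ell,\qquad s=10^6d^6\ell .
\]
We call $X\subseteq A$ \emph{rich} if $|X|\ge n/8$ and $\cL(X)=Z$.

The proof has three steps. We first show that points of $T$ are short sums of items when repetitions are allowed. We then use this to grow a set of sums without repetitions until it covers most of a translate of $T$. Finally, two such sets together correct the error made in rounding a fractional solution.

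\subsection{Short Representations}

\begin{observation}\label{obs:geo}
In an abelian group, let $b_1+\dots+b_L$ be a shortest representation of some element as a sum of elements of $\pm X$, repetitions allowed. Let $p_i=b_1+\dots+b_i$. Then the sets $p_0+X,\ p_3+X,\ p_6+X,\dots$ are pairwise disjoint.
\end{observation}
Otherwise three or more consecutive summands could be replaced by two.

\begin{lemma}\label{lem:short}
If $X$ is rich, then every $v\in T$ is a sum of at most $h$ vectors of $\pm X$, repetitions allowed.
\end{lemma}
\begin{proof}
Let $F$ be a maximal basis of $X$. The group $Z/\cL(F)$ has order at most $\Delta$, and by Lemma~\ref{lem:large} the image of $X$ in it has at least $\Delta/\ell$ elements. By Observation~\ref{obs:geo}, a shortest representation $b_1+\dots+b_L$ of $v$ in this group has $L\le3\ell$.

In the basis $F$, each $b_i$ has coordinates at most $1$ in absolute value. By Lemma~\ref{lem:large}, those of $v$ are at most $4d^2\ell$. So $v-\sum_i b_i\in\cL(F)$ is a sum of at most $d(4d^2+3)\ell$ vectors of $\pm F$. The total length is at most $3\ell+d(4d^2+3)\ell\le h$.
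\end{proof}

\subsection{Growing Subset Sums Locally}

Let $\phi(u)=2^{-\|u\|/w}$. The \emph{local mass} of a finite nonempty set $S\subseteq Z$ is
\[
D(S)=\max_{y\in Z}\sum_{u\in S}\phi(u-y).
\]
We call $S$ \emph{saturated at $u$} if $u\in S$ and $|S\cap(u+T)|\ge0.9|T|$. We call it \emph{saturated} if this holds for some $u$. The next lemma is the key step.

\begin{lemma}\label{lem:gain}
Let $X$ be rich. Suppose that $S$ is not saturated and that $D(S)\ge m/4$. Then some $b\in\pm X$ satisfies
\[
D\big(S\cup(S+b)\big)\ge D(S)+\max\Big\{\frac m{300},\ \frac{D(S)}{20h}\Big\}.
\]
\end{lemma}
\begin{proof}
Translate $S$ so that $D:=D(S)=\sum_{u\in S}\phi(u)$. It suffices to bound
\[
g:=\max_{b\in\pm X}\ \sum_{u\in(S+b)\setminus S}\phi(u)
\]
from below. Call $v\in Z$ \emph{stable} if $\sum_{u\in S,\,u+v\notin S}\phi(u)\le D/10$. We use two facts.

\begin{enumerate}[label=(\alph*)]
\item \emph{If $0=p_0,p_1,\dots,p_j$ is a walk inside $wK$ with steps in $\pm X$, and $2jg\le D/10$, then $p_j$ is stable.}

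Suppose that $u\in S$ and $u+p_j\notin S$. Then for some $i$, the point $u+p_i$ lies in $(S+b_i)\setminus S$, where $b_i=p_i-p_{i-1}$. Moreover, $\phi(u)\le2\phi(u+p_i)$. So each $i$ accounts for weight at most $2g$.

\item \emph{If $V\subseteq wK$ is a nonempty set of stable vectors, then $|S\cap(u+V)|\ge0.9|V|$ for some $u\in S$, and consequently $0.9|V|\le2D$.}

The average of $|(u+V)\setminus S|$ over $u\in S$, with weights $\phi(u)/D$, is at most $|V|/10$. This gives $u$. Since $\phi\ge1/2$ on $V$, we get $D\ge\sum_{x\in S}\phi(x-u)\ge0.9|V|/2$.
\end{enumerate}

As $S$ is not saturated, (b) shows that some $v\in T$ is not stable. Take a shortest representation $v=b_1+\dots+b_L$ with $b_i\in\pm X$. By Lemma~\ref{lem:short}, $L\le h$. The vectors $b_i-v/L$ have norm at most $2$ and sum to zero. By Lemma~\ref{lem:steinitz}, we may order them so that every partial sum $p_i=b_1+\dots+b_i$ has norm at most $4d^2+2d\le w-1$. Now (a) gives $2Lg>D/10$, and hence $g>D/(20h)$.

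For the other bound, let $j=\lfloor D/(20g)\rfloor$, so that $j<L$. If $j=0$, then $g>D/20\ge m/80$. Otherwise $j\ge D/(40g)$. Let $V$ be the union of the sets $p_i+X$ over all multiples $i$ of $3$ with $0\le i<j$. By Observation~\ref{obs:geo}, $|V|\ge jm/3$. Each point of $V$ ends a walk of length at most $j$ inside $wK$, so it is stable by (a). By (b), $0.3jm\le2D$. Therefore $g\ge3m/800\ge m/300$.
\end{proof}

The additive gain brings the local mass up to $\Delta$ with no logarithmic loss. The multiplicative gain then covers the remaining factor, which is exponential in $d$, in $\poly(d)\,\ell$ steps.

\begin{lemma}\label{lem:grow}
Let $P\subseteq A$ remain rich after the removal of any at most $J$ items. Let $S_0\subseteq Z\cap K$ be a set with $|S_0|\ge m/2$. Then there are $j\le J$ distinct items $a_1,\dots,a_j$ of $P$ and signs $\epsilon_i\in\{\pm1\}$ such that
\[
S_0+\{0,\epsilon_1a_1\}+\dots+\{0,\epsilon_ja_j\}
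\]
is saturated.
\end{lemma}
\begin{proof}
We first bound the local mass of an arbitrary set $S$. Let $F$ be a maximal basis of $A$. Since $K\subseteq2\cP(F)$ and $[Z:\cL(F)]\le\Delta$, we have $|Z\cap\rho K|\le(2\rho+1)^d\Delta\le(3\rho)^d\Delta$ for $\rho\ge1$. Using $(i+1)^d\le d!\binom{i+d}{d}$, we get
\[
D(S)\le\sum_{i\ge0}2^{-i}\big(3(i+1)w\big)^d\Delta\le(3w)^d\,d!\,2^{d+1}\Delta\le2(42d^3)^d\Delta<2^{7d^2}\Delta .
\]

We have $D(S_0)\ge m/4$. While the current set is not saturated, apply Lemma~\ref{lem:gain}, with $X$ the unused items of $P$. After $\lceil300\Delta/m\rceil\le\ell$ steps, the local mass is at least $\Delta$. From then on it doubles within every $\lceil20h\rceil$ steps. So the process stops within $\ell+7d^2\lceil20h\rceil\le J$ steps.
\end{proof}

\begin{lemma}\label{lem:sum}
If $S_1$ is saturated at $u_1$ and $S_2$ is saturated at $u_2$, then $S_1+S_2\supseteq u_1+u_2+(Z\cap dK)$.
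\end{lemma}
\begin{proof}
Let $T'=Z\cap(4d^2-d)K$. For a basis $F\subseteq A$ of $\R^d$, the set $\cP(F)\subseteq\frac d2K$ contains a fundamental domain $\Omega$ of $Z$. We have $T+\Omega\subseteq(4d^2+\frac d2)K$ and $T'+\Omega\supseteq(4d^2-\frac{3d}2)K$. Comparing volumes gives $|T'|/|T|\ge(1-\frac1{2d})^d\ge\frac12$.

Let $v\in Z\cap dK$. For $x\in T'$, both $x$ and $v-x$ lie in $T$. At most $0.1|T|$ such $x$ have $u_1+x\notin S_1$, and at most $0.1|T|$ have $u_2+v-x\notin S_2$. So some $x\in T'$ avoids both events.
\end{proof}

\subsection{Putting Things Together}

The items that form the initial sets must be kept apart from those used for growth.

\begin{lemma}\label{lem:split}
Let $A$ be $s$-spread, and let $X\subseteq A$ with $|A\setminus X|\le s/10$. Then $X$ has a partition $U_1\cup U_2\cup P$ such that $|U_1|,|U_2|\ge n/8$ and $P$ remains rich after the removal of any at most $2J$ items.
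\end{lemma}
\begin{proof}
Note that $n\ge s$. Put each item into one of the three parts, uniformly and independently. We want each part to have at least $0.15n$ items. We also want $|P\setminus\Lambda|\ge0.15s$ for each of the at most $\ell^{d+1}$ sublattices $\Lambda\subseteq Z$ of prime index at most $\ell$. Each requirement asks a binomial variable of mean at least $0.3s$ to reach at least half of its mean, or less. By the Chernoff bound, some requirement fails with probability at most $(3+\ell^{d+1})e^{-0.3s/8}<1$. Fix a partition that meets all of them.

Remove at most $2J\le0.003s$ items from $P$, and call the rest $P'$. Then $|P'|\ge n/8$. Suppose that $\cL(P')\ne Z$. If $\cL(P')$ is not full-dimensional, it lies in a sublattice of index $2$. Otherwise its index is at most $\ell$ by Lemma~\ref{lem:large}, so it lies in a sublattice of prime index at most $\ell$. In both cases that sublattice misses at most $2J<0.15s$ items of $P$, a contradiction.
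\end{proof}

\begin{theorem}\label{thm:spread}
If $A$ is $10^6d^6\ell$-spread, then there is $R\subseteq A$ with $|R|\le2\cdot10^4d^6\ell$ and
\[
Z\cap\cQ(A,R)\subseteq\cS(A).
\]
\end{theorem}
\begin{proof}
Peel $\lceil10J\rceil$ bases from $A$. Let $R$ be their union and let $X=A\setminus R$. Then $|R|\le2\cdot10^4d^6\ell\le s/10$, and \eqref{eq:peel} gives
\begin{equation}\label{eq:absorb}
5J\,\cK(X)\subseteq\cP(R).
\end{equation}
Take the partition $X=U_1\cup U_2\cup P$ from Lemma~\ref{lem:split}.

Let $t\in Z\cap\cQ(A,R)$. By Lemma~\ref{lem:round}, there is $z\in\{0,1\}^X$ with
\[
t-\tfrac12\sigma(R)-\sum_{a\in X}z_aa\in d\,\cK(X).
\]
Flipping the bit $z_a$ changes the sum $\sum z_aa$ by $(1-2z_a)a$. For $i=1,2$, the set $\{(1-2z_a)a:a\in U_i\}$ lies in $K$ and has at least $|U_i|/(2\mu)\ge m/2$ elements. Apply Lemma~\ref{lem:grow} to the first of these sets and $P$. Then apply it to the second set and the items of $P$ not yet used. We obtain sets $S_1,S_2$ saturated at points $u_1,u_2\in(J+1)\cK(X)$.

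For each of the at most $2J$ items $a\in P$ that were used, reset $z_a$ to $0$ if its sign is $+1$, and to $1$ if its sign is $-1$. Now every element of $S_1+S_2$ is the change in $\sum z_aa$ caused by flipping distinct items: one of $U_1$, one of $U_2$, and some of $P$. With the new $z$,
\[
e:=t-\tfrac12\sigma(R)-\sum_{a\in X}z_aa-u_1-u_2\in\big(d+2J+2(J+1)\big)\cK(X)\subseteq5J\,\cK(X).
\]
By \eqref{eq:absorb}, $\frac12\sigma(R)+e$ is a combination of the items of $R$ with coefficients in $[0,1]$. Applying Lemma~\ref{lem:round} to $R$ extends $z$ to all of $A$ so that
\[
t=\sum_{a\in A}z_aa+u_1+u_2+v\quad\text{for some }v\in dK .
\]
All other terms lie in $Z$, so $v\in Z$. By Lemma~\ref{lem:sum}, $u_1+u_2+v\in S_1+S_2$. Flipping the corresponding items gives a subset of $A$ with sum $t$.
\end{proof}

\section{Removing the Spreadness Condition}

\subsection{Extracting Spread Subsets}

As in~\cite{GM91,BW21,CHMZ26}, we repeatedly discard the few items outside a sublattice. To avoid a logarithm, we let the threshold decrease with $\Delta(Y)$.

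\begin{lemma}\label{lem:extract}
Suppose that $n\ge\kappa$, and let $X\subseteq A$ with $|X|\ge n/2$. Then there are $R\subseteq Y\subseteq X$ with $|X\setminus Y|\le\kappa/8$, $|R|\le8\cdot10^4d^6\ell$, and $\cL(Y)\cap\cQ(Y,R)\subseteq\cS(Y)$.
\end{lemma}
\begin{proof}
Let $\alpha=4\cdot10^6d^6\ell/\Delta$, and start with $Y=X$. While some lattice $\Gamma\subsetneq\cL(Y)$ has $|Y\setminus\Gamma|<\alpha\Delta(Y)$, replace $Y$ by $Y\cap\Gamma$. By Lemma~\ref{lem:mono}, $\Delta(Y)$ never increases, and every step either lowers the rank of $Y$ or at least halves $\Delta(Y)$. Steps of the first kind remove at most $d\alpha\Delta$ items in total, and steps of the second kind remove at most $2\alpha\Delta$. Hence $|X\setminus Y|\le(d+2)\alpha\Delta\le\kappa/8$, and $|Y|\ge n/4$.

The final $Y$ is $\alpha\Delta(Y)$-spread. If it has rank $0$, take $R=\emptyset$. Otherwise regard $Y$ as a full-dimensional multiset in its own lattice, with subdeterminant bound $\Delta(Y)$. Its parameter $\ell$ from \eqref{eq:params} is then at most $4\ell\Delta(Y)/\Delta\le4\ell$. So Theorem~\ref{thm:spread} applies to $Y$ and gives $R$.
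\end{proof}

\begin{theorem}\label{thm:free}
There are $R\subseteq Y\subseteq A$ with $|A\setminus Y|+|R|\le\kappa$ and $\cL(Y)\cap\cQ(Y,R)\subseteq\cS(Y)$.
\end{theorem}
\begin{proof}
If $n<\kappa$, take $Y=\emptyset$. Otherwise apply Lemma~\ref{lem:extract} with $X=A$.
\end{proof}

\subsection{Reducing to Modular Subset Sum}

\begin{theorem}\label{thm:main}
Let $A$ be $n'$-nondegenerate with $n'\ge\kappa$, and let $\varepsilon=\kappa/(2n')$. There are $R\subseteq A$ and a lattice $\Lambda\subseteq Z$ such that
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $|R|\le\kappa$ and $\cP(R)\subseteq\varepsilon\cP(A)$;
\item $|A\setminus\Lambda|<[Z:\Lambda]\le\ell$;
\item for every $t\in\cQ(A,R)$, we have $t\in\cS(A)$ if and only if $t\in\cS(A)+\Lambda$.
\end{enumerate}
The region $\cQ(A,R)$ contains $(1-\varepsilon)\cP(A)+\frac12\sigma(A)$, and it contains every $t$ with $t+\kappa K\subseteq\cP(A)+\frac12\sigma(A)$. If $A$ is also $\ell$-spread, then $\Lambda=Z$, and so $Z\cap\cQ(A,R)\subseteq\cS(A)$.
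\end{theorem}
\begin{proof}
The last two sentences follow from (i)--(iii) and Observation~\ref{obs:cancel}. Note that $n\ge n'\ge\kappa$.

\emph{Choosing $R$.} Peel $\lfloor n'/(2d)\rfloor\ge n'/(4d)$ bases from $A$, and let $X$ be what remains. Then $|A\setminus X|\le n'/2$, and \eqref{eq:peel} gives
\begin{equation}\label{eq:cheap}
\cK(X)\subseteq\frac{8d}{n'}\cP(A).
\end{equation}
Let $R_1\subseteq Y\subseteq X$ be given by Lemma~\ref{lem:extract}. Since $|A\setminus Y|\le3n'/4$, the multiset $Y$ has at least $n/4$ items and is $(n'/4)$-nondegenerate. Let $\Gamma=\cL(Y)$ and $q=[Z:\Gamma]$. By Lemma~\ref{lem:large}, $q\le\ell$.

Next peel $\lceil2(d+1)\ell\rceil\le5d\ell$ bases from $Y\setminus R_1$. Let $R_2$ be their union, and let $R=R_1\cup R_2$. We have $|R|\le10^5d^6\ell\le\kappa/1000$. So the peeling is possible, and at least $n/8$ items remain throughout. By Lemma~\ref{lem:large}, each peeled basis $F$ has $\cP(F)\supseteq\frac q{2\ell}K$. Hence
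\begin{equation}\label{eq:R2}
\cP(R_2)\supseteq(d+1)qK\supseteq(d+q)K .
\end{equation}
By \eqref{eq:cheap}, $\cP(R)\subseteq\frac{|R|}2\cK(X)\subseteq\frac{4d|R|}{n'}\cP(A)\subseteq\varepsilon\cP(A)$. This proves (i).

\emph{Choosing $\Lambda$.} Let $\Lambda$ be the stabilizer of $\cS(A)+\Gamma$ in $Z$. Lemma~\ref{lem:stab} gives (ii), and also $\cS(A)+\Lambda=\cS(A)+\Gamma$.

\emph{Proof of (iii).} One direction is trivial. For the other, let $t\in\cS(A)+\Gamma$, and suppose that $t=\frac12\sigma(R)+\sum_{a\in A\setminus R}x_aa$ with $x_a\in[0,1]$. Let $E=A\setminus Y$, and round $x$ on $E$ to $z\in\{0,1\}^E$ by Lemma~\ref{lem:round}.

Since $Y\subseteq\Gamma$, some $z'\in\{0,1\}^E$ satisfies $t':=t-\sum_{a\in E}z'_aa\in\Gamma$. Choose such a $z'$ that differs from $z$ in as few places as possible. Any $q$ elements of the group $Z/\Gamma$ contain a nonempty subfamily with sum zero, and such a subfamily of changes could be undone. So $z'$ and $z$ differ in fewer than $q$ places. Therefore $e:=\sum_{a\in E}(x_a-z'_a)a\in(d+q)K$, and
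\[
t'=\tfrac12\sigma(R_1)+\big(\tfrac12\sigma(R_2)+e\big)+\sum_{a\in Y\setminus R}x_aa .
\]
By \eqref{eq:R2}, $t'\in\Gamma\cap\cQ(Y,R_1)\subseteq\cS(Y)$. Hence $t\in\cS(A)$.
\end{proof}

\section{Long Progressions in Dense Subset Sums}

\begin{theorem}\label{thm:ap}
Let $A\subseteq B:=\prod_j[-N_j,N_j]$, where all $N_j\ge1$, and let $\Phi=\prod_jN_j$. Take $\Delta=d^{d/2}\Phi/\det Z$ and $k=\kappa\det Z=Cd^{13+d/2}\mu\Phi/n$. If $A$ is $n'$-nondegenerate with $n'\ge k$, then
\[
\cS(A)\supseteq v_0+g\Big(\Z^d\cap\frac{n'}{k}B\Big)
\]
for some integer $1\le g\le k$ and some $v_0\in g\Z^d$. If $A$ is also $\ell$-spread, one can take $g=\det Z$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be given by Theorem~\ref{thm:main}, and let $g=\det\Lambda\le\ell\det Z\le k$. Then $g\Z^d\subseteq\Lambda\subseteq\cS(A)+\Lambda$. Since $\varepsilon\le1/2$, every point of $g\Z^d$ in $\frac12\cP(A)+\frac12\sigma(A)$ is a subset sum.

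Peel $\lfloor n'/(2d)\rfloor$ bases from $A\cap\Lambda$. This leaves at least $n-\ell-n'/2\ge n/8$ items, so by Lemma~\ref{lem:large} each peeled basis $F$ has $|\det F|\ge\Delta g/\ell$. Any $d$ vectors of $B$ have determinant at most $\Delta\det Z$ in absolute value. Cramer's rule thus gives $\cP(F)\supseteq\frac{g}{2\ell\det Z}B$. Summing over the bases,
\[
\cP(A)\supseteq\frac{n'g}{8d\ell\det Z}B\supseteq\frac{4n'g}{k}B .
\]
Choose $v_0\in g\Z^d$ with $v_0-\frac12\sigma(A)\in\frac g2B$. Then the stated progression lies in $g\Z^d$ and in $\frac12\cP(A)+\frac12\sigma(A)$.
\end{proof}

\section{An Algorithm for Dense Subset Sum}

We use the following result. It is proved there for arbitrary modular sumsets, so repeated items are allowed.

\begin{lemma}[{\cite[Section 9]{CHMZ26}}]\label{lem:modular}
Given $A$ and a full-dimensional lattice $\Gamma\subseteq Z$, the set of subset sums of $A$ modulo $\Gamma$ can be computed in $\widetilde O((n+2^d[Z:\Gamma])\poly(d))$ time.
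\end{lemma}

It remains to find a suitable modulus. Lattices are stored in Hermite normal form.

\begin{theorem}\label{thm:alg}
Let $A$ be $\kappa$-nondegenerate, and let $R$ be as in Theorem~\ref{thm:main}. Given $A$, $\Delta$, and an integer point $t\in\cQ(A,R)$, one can decide whether $t\in\cS(A)$ in $\widetilde O(2^d\poly(d)\,n)$ time. A negative answer is always correct, and the error probability is at most $1/n$.
\end{theorem}
\begin{proof}
We maintain a lattice $\Gamma$, initially $Z$, and write $X=A\cap\Gamma$ and $\theta=\ell/[Z:\Gamma]$. A \emph{trial} looks for a full-dimensional lattice $\Gamma'\subsetneq\Gamma$ with $|X\setminus\Gamma'|\le4d\theta$. When a trial succeeds, we replace $\Gamma$ by $\Gamma'$. When $O(\log n)$ consecutive trials fail, we stop and test whether $t\in\cS(A)+\Gamma$ by Lemma~\ref{lem:modular}.

Each success at least halves $\theta$, so $|A\setminus X|\le8d\ell$ at all times. By Lemma~\ref{lem:large}, $[Z:\Gamma]\le\ell\le n$. In particular, there are at most $\log_2n$ successes.

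\emph{A trial.} Pick $b_1,\dots,b_d$ in turn, each uniformly among the items of $X$ outside the span of the earlier ones. By trial division, find the primes $p\le\ell$ that divide $[\Gamma:\cL(b_1,\dots,b_d)]$. This index is at most $\Delta\le n^2$, so there are $O(\log n)$ such primes. For each of them, start from $\Gamma'=p\Gamma$. While more than $4d\theta$ items of $X$ lie outside $\Gamma'$, add a uniformly random one of them to the generators of $\Gamma'$. This ends after at most $d$ additions. The trial succeeds if $\Gamma'\ne\Gamma$ for some $p$. It takes $\widetilde O(\poly(d)\,n)$ time.

Suppose that some lattice $\Gamma^*\subsetneq\Gamma$ misses at most $\theta$ items of $X$. By nondegeneracy and Lemma~\ref{lem:large}, its index is at most $\ell$, so we may enlarge it to have prime index $p\le\ell$ in $\Gamma$. Consider the $d$ choices of the $b_i$ and the at most $d$ additions for this $p$. Each is made among at least $4d\theta$ items. So with probability at least $1/2$, all of them lie in $\Gamma^*$. In that case $p$ is among the primes found, $\Gamma'$ stays inside $\Gamma^*$, and the trial succeeds. Hence, with probability at least $1-1/n$, no such $\Gamma^*$ exists when we stop.

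\emph{Correctness.} Assume that no such $\Gamma^*$ exists, and let $\Lambda$ be as in Theorem~\ref{thm:main}. The lattice $\Lambda\cap\Gamma$ misses at most $9d\ell$ items of $A$. By Lemma~\ref{lem:large}, its index in $Z$ is at most $\ell$, so its index in $\Gamma$ is at most $\theta$. By Lemma~\ref{lem:stab}, the stabilizer of $\cS(X)+(\Lambda\cap\Gamma)$ in $\Gamma$ misses fewer than $\theta$ items of $X$, so it equals $\Gamma$. Therefore
\[
\cS(A)+\Gamma=\cS(A\setminus X)+\cS(X)+(\Lambda\cap\Gamma)\subseteq\cS(A)+\Lambda .
\]
By Theorem~\ref{thm:main}(iii), $t\in\cS(A)+\Gamma$ implies $t\in\cS(A)$. The converse is trivial.
\end{proof}

\section{Counting Vectors in a Coset}\label{sec:coset}

We prove Lemma~\ref{lem:coset}. As in~\cite{AS24}, the tool is a bound of Sauer--Shelah type. We use a three-valued version, as in~\cite{Nat89}. A set $Y\subseteq\R^d$ \emph{shatters} a set of coordinates if its projection onto them contains a product of two-element sets.

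\begin{lemma}\label{lem:sauer}
If each coordinate takes at most three values on $Y\subseteq\R^d$, and $Y$ shatters no $k+1$ coordinates, then $|Y|\le(3d+1)^k$.
\end{lemma}
\begin{proof}
If $d=0$ or $k=0$, then $|Y|\le1$. Otherwise let $Y'$ be the projection of $Y$ that forgets the last coordinate. For each of the at most three pairs $\{\alpha,\beta\}$ of values of that coordinate, let $Y_{\alpha\beta}$ be the set of points of $Y'$ that extend to $Y$ by both values. No $Y_{\alpha\beta}$ shatters $k$ coordinates. By induction,
\[
|Y|\le|Y'|+\sum_{\{\alpha,\beta\}}|Y_{\alpha\beta}|\le(3d-2)^k+3(3d-2)^{k-1}\le(3d+1)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coset}]
Use coordinates in which $F$ is the standard basis. Up to sign, every square minor of the matrix with columns $X$ is the determinant of some items of $X$ together with some vectors of $F$. So every minor, and in particular every entry, lies in $[-1,1]$.

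Let $Y$ be the set of vectors of $X$ in one coset of $\cL(F)=\Z^d$. Each coordinate takes at most three values on $Y$, and these values differ by integers. Suppose that $Y$ shatters seven coordinates. The Hadamard matrix of order $8$ yields a $7\times7$ matrix of zeros and ones with determinant $\pm32$. Hence the projection of $Y$ onto these coordinates contains points $y_0,\dots,y_7$ with $|\det(y_1-y_0,\dots,y_7-y_0)|\ge32$. By multilinearity, this determinant is a signed sum of eight minors, a contradiction. Lemma~\ref{lem:sauer} now gives $|Y|\le(3d+1)^6\le(4d)^6$.
\end{proof}

\appendix
\section{Sharpness of the Bounds}\label{apx:sharp}

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, $k\ge4$, $\mu,L\ge1$, and $1\le\nu\le\mu L$ be integers. There is a $\nu$-spread multiset $A$ that generates $\Z^d$, has multiplicities at most $\mu$, and satisfies
\[
n=(2d-3)(2L+1)\mu+2\nu,\qquad\Delta(A)\le2(k+1)L,\qquad\frac{\mu\Delta(A)}n\le\frac{k+1}{2d-3}.
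\]
Some integer point of $\lambda\cP(A)+\frac12\sigma(A)$ is not in $\cS(A)$, where $\lambda=1-k/(2\nu)$ if $\nu\ge k$, and $\lambda=2/k$ if $\nu<k$.
\end{theorem}
\begin{proof}
Let $I$ consist of $\mu$ copies of each integer in $[-L,L]$, and let $I'\subseteq I$ have $\nu$ items and sum $0$. With $e_1,\dots,e_d$ the standard basis, let $A$ consist of
\begin{itemize}
\item $v+ye_d$ for $v\in\{0,\pm e_2,\dots,\pm e_{d-1}\}$ and $y\in I$;
\item $ke_1+ye_d$ and $(k+1)e_1+ye_d$ for $y\in I'$.
\end{itemize}
Every item has at most one nonzero entry among its first $d-1$ coordinates. So when a determinant of $d$ items is expanded along the last row, at most two terms are nonzero, and each is at most $(k+1)L$ in absolute value.

Consider a proper sublattice of $\Z^d$. If it misses $e_d$, then it misses at least $\mu L\ge\nu$ of the items $ye_d$. If it contains $e_d$ but misses some $e_i$ with $1<i<d$, then it misses all items $e_i+ye_d$. Otherwise it misses $e_1$, and hence one of the two groups of $\nu$ items. So $A$ generates $\Z^d$ and is $\nu$-spread.

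The first coordinate of a subset sum has the form $jk+i$ with $0\le i\le j$. Hence $(jk-1)e_1\notin\cS(A)$ for $1\le j\le k-1$. Since $\sigma(A)=\nu(2k+1)e_1$, we have
\[
(jk-1)e_1=\tfrac12\sigma(A)-\lambda_j\cdot\tfrac12\sigma(A),\qquad\text{where }\lambda_j=1-\frac{2(jk-1)}{\nu(2k+1)},
\]
and $\frac12\sigma(A)\in\cP(A)$. If $\nu\ge k$, take $j=k-1$, which gives $0\le\lambda_j\le1-k/(2\nu)$. If $\nu<k$, take $j=\nu$, which gives $0\le\lambda_j\le3/(2k+1)\le2/k$.
\end{proof}

In these examples $k=\Omega(d\mu\Delta(A)/n)$, and the largest $n'$ for which $A$ is $n'$-nondegenerate lies between $\nu$ and $2\nu$. They show the following.
\begin{itemize}
\item Region: for $\nu\ge k$, the boundary layer must have relative width $\Omega(d\mu\Delta(A)/(nn'))$.
\item Spreadness: for $\nu=k-1$, the multiset is $\Omega(d\mu\Delta(A)/n)$-spread, yet it has a hole close to the centre.
\item Density: for $\nu=\mu L=k-1$, we have $n\ge\sqrt{\mu\Delta(A)}$ and $A$ is $n/(6d)$-spread, and the same hole remains.
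\item Boxes: let $d-1$ be a power of $2$, and let $h_1,\dots,h_{d-1}$ be the columns of a Hadamard matrix, placed in the first $d-1$ coordinates. Apply the linear map with $e_1\mapsto h_1$, $e_i\mapsto(k+1)h_i$ for $1<i<d$, and $e_d\mapsto e_d$. The image of $A$ lies in a box with $\Phi=(k+1)^{d-1}L$, and its lattice has $\det Z=(k+1)^{d-2}(d-1)^{(d-1)/2}$. Thus $k+1\ge(d-1)^{(d-1)/2}\mu\Phi/(n\det Z)$, so the factor from Hadamard's inequality is needed up to $\poly(d)$.
\end{itemize}

\end{document}
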